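\documentclass[onecolumn,nofootinbib,amsmath,amssymb,aps]{revtex4-1}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\done}{\hfill$\square$\medskip}
\begin{document}

\title{Presence and absence of a boson peak in phonon models with Akhiezer-type damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that relaxational damping of Debye phonons in three dimensions always gives a strictly decreasing $g(\omega)/\omega^2$, for any anisotropy, zone shape and spectrum of relaxation times. A relaxation function common to all modes cannot amplify a harmonic peak either. For the quartic model of Baggioli and Zaccone we find an explicit critical damping below which a boson peak exists, and prove that it is the exact threshold for weak and for strong bending of the branch. In two dimensions, Akhiezer damping alone always produces a peak.
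\end{abstract}

\maketitle

Baggioli and Zaccone~\cite{BZ} proposed that the Akhiezer linewidth $\Gamma=Dq^2$~\cite{Akhiezer} generates the boson peak (BP), the maximum of the Debye-reduced vibrational density of states (VDOS) $g(\omega)/\omega^2$. In its corrected form~\cite{PRR,Reply}, their model is
\begin{equation}
g(\omega)=-\frac{2\omega}{\pi q_D^3}\int_0^{q_D}\im\frac{q^2\,dq}{\omega^2-v^2q^2+a_4q^4+i\omega Dq^2}.\label{model}
\end{equation}
Shvaika et al.~\cite{Comment} evaluated the integral for $a_4=0$, plotted it for several values of $D$ and found no peak. The Reply~\cite{Reply} displayed two parameter sets with $a_4>0$ that do give a peak, and attributed it to the damping. The proposal has since been extended to resonant damping with softening~\cite{Ding,Zaccone}, and the contributions of nonlinear dispersion~\cite{Lerner} and of resonant modes~\cite{Cui} have been examined. To our knowledge, there is no general criterion for which kinds of damping can produce a peak, and no threshold is known for Eq.~\eqref{model}.

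Here we give both. Theorems~\ref{t1} and~\ref{t2} prove the observation of Ref.~\cite{Comment} and extend it to all relaxational moduli. Theorem~\ref{t3} replaces the examples of Ref.~\cite{Reply} by an explicit region of parameters. Theorem~\ref{t4} shows that the original mechanism of Ref.~\cite{BZ} does operate in two dimensions.\\

We start with an anisotropic viscoelastic solid. Along a fixed direction of the wave-vector, the propagator is $[\omega^2-q^2K(\omega)]^{-1}$, where $K$ is the complex Christoffel matrix divided by the mass density. We call $K$ \textit{relaxational} if it has the standard form~\cite{Hanyga}
\begin{equation}
K(\omega)=K_0-i\omega D-\int_0^\infty\frac{i\omega\tau}{1-i\omega\tau}\,d\mu(\tau).\label{relax}
\end{equation}
Here $K_0>0$ and $D\ge0$ are Hermitian matrices and $\mu$ is a finite positive semidefinite matrix measure. They need not commute. The scalar case with $\mu=0$ is Eq.~\eqref{model} with $a_4=0$. The measure $\mu$ covers Akhiezer damping with a finite thermal-phonon lifetime~\cite{Woodruff} and any distribution of relaxing defects. For a bounded weight $u\ge0$ of bounded support, not zero almost everywhere, define
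\begin{equation}
R[u](\omega)=\frac{2}{\pi\omega}\int_0^\infty u(p)\,p^2\,\im\Tr\,[p^2K(\omega)-\omega^2]^{-1}dp .\label{Ru}
\end{equation}
Write $R_Q$ when $u$ is the indicator function of $[0,Q]$. Up to normalization, $g/\omega^2$ is the average of $R_Q$ over directions, with $Q$ the distance to the zone boundary. It therefore suffices to treat one direction.

\begin{theorem}\label{t1}
Let $K(\omega)$ be any continuously differentiable matrix function on $\omega>0$ with positive definite loss $L=(K^\dagger-K)/2i$, and let $u$ be non-increasing. Then $dR[u]/d\omega<0$ at every frequency at which
\begin{equation}
P(\omega):=\big\|L^{-1/2}\,\omega K'(\omega)\,L^{-1/2}\big\|\le1 ,\label{pick}
\end{equation}
where $\|\cdot\|$ is the operator norm. Every relaxational modulus with $L>0$ satisfies \eqref{pick} at all frequencies. The constant $1$ cannot be increased.
\end{theorem}

The proof rests on a bound for one analytic function. For $Z=\zeta^2$ with $\im\zeta>0$, let
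\begin{equation}
f(Z)=\int_0^1\frac{t^2dt}{t^2-Z}=1-\zeta\artanh\zeta+\frac{i\pi\zeta}{2},\qquad
B(Z)=\int_0^1\left[\frac{t^2(1-Z)}{t^2-Z}\right]^2dt .\label{fB}
\end{equation}
Differentiation and an integration by parts give
\begin{equation}
\frac{d(Zf)}{dZ}=\frac{B}{(1-Z)^2}=\frac32f-\frac{1}{2(1-Z)} .\label{parts}
\end{equation}

\begin{lemma}\label{l1}
$|B(Z)|<1$ for $\im Z>0$.
\end{lemma}

\textit{Proof.} By \eqref{fB} and \eqref{parts}, $B$ is continuous up to the real axis, with $B(0)=1$, $B(1)=0$ and $B(\infty)=1/5$. By the maximum principle it suffices to show $|B|\le1$ for real $Z$. For $Z<0$ or $Z>1$, the bracket in \eqref{fB} lies in $[0,1]$. For $0<Z<1$, put $\nu=1-Z$. Then
\[
(\im B)^2=\tfrac{9\pi^2}{16}Z\nu^4\le6Z\nu^4,\qquad
\re B=\nu h,\qquad h=1-\tfrac32Z-\tfrac32\nu\,\zeta\artanh\zeta .
\]
Since $Z\le\zeta\artanh\zeta\le Z/\nu$, we have $1-3Z\le h\le1-3Z+\frac32Z^2\le\nu^2$. If $h\ge0$, then
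\[
|B|^2\le\nu^4(\nu^2+6Z)=\nu^4(1+4Z+Z^2)\le\nu^4(1+Z)^4<1 .
\]
If $h<0$, then $|\re B|\le(1-Z)(3Z-1)\le\frac13$ and $(\im B)^2\le\frac65(\frac45)^4<\frac12$, so again $|B|<1$.\done

\textit{Proof of Theorem~\ref{t1}.} A non-increasing $u$ is a positive superposition of indicator functions, so we need only consider $R_Q$. Introduce the matrices $Z=(\omega/Q)^2K^{-1}$ and $T=(K-\omega^2/Q^2)^{-1}=K^{-1}(1-Z)^{-1}$. Then
\[
R_Q=\frac{2Q^3}{\pi\omega^3}\im\Tr[Zf(Z)],\qquad
\omega Z'=2Z-\frac{\omega^2}{Q^2}K^{-1}\,\omega K'\,K^{-1} .
\]
Differentiating and using \eqref{parts}, we obtain
\begin{equation}
\frac{dR_Q}{d\omega}=-\frac{2Q}{\pi\omega^2}\,\im\Tr\big[\,T+\omega K'\,T\,B(Z)\,T\,\big].\label{key}
\end{equation}
The resolvent identity gives $(T-T^\dagger)/2i=TLT^\dagger=T^\dagger LT$. In the Hilbert--Schmidt norm, therefore, $\im\Tr T=\|TL^{1/2}\|_2^2=\|L^{1/2}T\|_2^2>0$. The Cauchy--Schwarz inequality now yields
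\begin{equation}
\big|\Tr[\omega K'\,TB(Z)T]\big|\le P\,\|B(Z)\|\,\im\Tr T .\label{cs}
\end{equation}
Similarly $(Z-Z^\dagger)/2i>0$, so $W=(Z-i)(Z+i)^{-1}$ has $\|W\|<1$. Von Neumann's inequality~\cite{vN} states that $\|F(W)\|\le\max_{|z|\le\|W\|}|F(z)|$ for $F$ analytic in the unit disc. With $F(z)=B\big(i\frac{1+z}{1-z}\big)$, Lemma~\ref{l1} gives $\|B(Z)\|<1$. Equations \eqref{key} and \eqref{cs} prove the first claim.

For the modulus \eqref{relax},
\[
L=\omega D+\int\frac{\omega\tau\,d\mu}{1+\omega^2\tau^2},\qquad
\omega K'=-i\omega D-\int\frac{i\omega\tau\,d\mu}{(1-i\omega\tau)^2}.
\]
The scalar coefficients in the two expressions have equal absolute values. Hence $|\xi_1^\dagger\omega K'\xi_2|^2\le(\xi_1^\dagger L\xi_1)(\xi_2^\dagger L\xi_2)$ for all vectors $\xi_1,\xi_2$, by Cauchy--Schwarz. This is \eqref{pick}, a familiar estimate of Schwarz--Pick type.

Finally, take the scalar modulus $K=1-i\omega-\omega^2$. Then $P=\sqrt{1+4\omega^2}$ is arbitrarily close to $1$ at small $\omega$. As $Q\to\infty$, Eq.~\eqref{key} gives $Q^{-1}dR_Q/d\omega\to\frac2\pi\frac{d}{d\omega}(1-\omega^2+\omega^4)^{-1}$, which is positive for $0<\omega^2<1/2$.\done

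Theorem~\ref{t1} also constrains theories in which disorder enters through an effective scalar modulus for each branch, such as that of Ref.~\cite{SRS}. At every frequency on the rising side of a BP, at least one branch must have $|\omega K'|>|\im K|$.\\

We next allow a peak to be present before damping is added. Define the \textit{rise factor} $\mathcal A[u]$ as the least constant such that $u(p_2)\le\mathcal A[u]\,u(p_1)$ for all $0<p_1\le p_2$. It equals $1$ for a non-increasing function. For a function with a single peak, it is the height of the peak divided by the Debye level $u(0^+)$.

\begin{theorem}\label{t2}
For every relaxational modulus with $L>0$ and every weight $u$, $\ \mathcal A\big[R[u]\big]\le\mathcal A[u]$.
\end{theorem}

\textit{Proof.} The function $u^*(p)=\sup_{p'\ge p}u(p')$ is non-increasing, and $u\le u^*\le\mathcal A[u]\,u$. The kernel in \eqref{Ru} is positive. For $\omega_1\le\omega_2$, Theorem~\ref{t1} then gives
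$R[u](\omega_2)\le R[u^*](\omega_2)\le R[u^*](\omega_1)\le\mathcal A[u]\,R[u](\omega_1)$.\done

To apply this, take a harmonic solid, ordered or not, with VDOS $g_0$. Give each mode of frequency $\Omega$ the propagator $[\omega^2-\Omega^2K(\omega)]^{-1}$, with a common scalar $K$. The Akhiezer law $\Gamma=\tau\Omega^2$ corresponds to $K=1-i\omega\tau$. Then $g/\omega^2=R[u]$ with $u=g_0(p)/p^2$, so the damped spectrum never has a larger rise factor than the harmonic one.\\

We now return to Eq.~\eqref{model} with $a_4>0$, where $\Gamma$ is not proportional to $\Omega^2$. In units $v=q_D=1$ there are two parameters,
\[
\alpha=a_4q_D^2/v^2,\qquad\delta=Dq_D/v ,
\]
and stability requires $\varepsilon:=1-\alpha>0$. With $x=\omega^2$ and $E=1-\alpha q^2$, the reduced VDOS is
\begin{equation}
R(x;\alpha,\delta)=\frac{2\delta}{\pi}\int_0^1\frac{dq}{(E-x/q^2)^2+x\delta^2},\label{R}
\end{equation}
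and $R(0)$ denotes its limit as $x\to0$. We say that there is a BP if $R(x)>R(0)$ for some $x>0$. Since $R\to0$ at infinity, $R$ then has its maximum at a positive frequency. Define
\begin{align}
S(\alpha,\delta)&=\frac{5\alpha}{2}-\frac{15\delta^2}{8}+\frac{2\delta}{\pi}\left[(12\alpha-\delta^2)J-\frac{2}{\varepsilon^3}\right],\label{S}\\
J&=\int_0^1\frac{dq}{E^4}=\frac1{6\varepsilon^3}+\frac5{24\varepsilon^2}+\frac5{16\varepsilon}+\frac{5\artanh\sqrt\alpha}{16\sqrt\alpha}.\nonumber
\end{align}
For $\alpha>0$, Descartes' rule of signs shows that the cubic $S$ has exactly one positive zero $\delta_c(\alpha)$, and that $S>0$ precisely for $\delta<\delta_c$. One has $\delta_c\simeq5\pi\alpha/8$ as $\alpha\to0$, $\ \delta_c(1/2)\approx0.90$, and $\delta_c\simeq\sqrt{3\varepsilon}$ as $\alpha\to1$.

\begin{theorem}\label{t3}
Let $0<\alpha<1$ and $\delta>0$.
\begin{enumerate}
\item[(i)] If $\delta<\delta_c(\alpha)$, there is a BP.
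\item[(ii)] If $\delta^2\ge\max(6\alpha,\,2-2\alpha)$, then $R$ is strictly decreasing.
\item[(iii)] There are constants $0<\alpha_0<\alpha_1<1$ such that, for $\alpha\le\alpha_0$ and for $\alpha\ge\alpha_1$, there is a BP if and only if $\delta<\delta_c(\alpha)$.
\item[(iv)] If $\alpha<1/2$, then $R(x)/R(0)\le(1-\alpha)^{-3/2}(1-2\alpha)^{-1}$, whatever the damping.
\end{enumerate}
\end{theorem}

Throughout the proof, $K=1-i\omega\delta$ and
\[
\Delta(q)=Kq^2-\alpha q^4-x,\qquad c=\Delta(1)=\varepsilon-x-i\omega\delta,\qquad\chi=\int_0^1\frac{q^2dq}{\Delta},
\]
so that $R=2\im\chi/\pi\omega$. We use two facts that follow directly from \eqref{R}:
\begin{enumerate}
\item[(a)] The contribution of the mode $q$ is strictly decreasing in $x$ for $x\ge q^2-(\alpha+\delta^2/2)q^4$. In particular, $R$ is strictly decreasing for $x\ge1$.
\item[(b)] The modes $q\le\lambda$ contribute $R(x/\lambda^2;\lambda^2\alpha,\lambda\delta)$.
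\end{enumerate}

\textit{Proof of (i).} For $0<x<\varepsilon$, Rouch\'e's theorem shows that $\Delta$ has exactly two zeros $\pm q_1$ in the unit disc, with
\[
q_1=\omega\left[\tfrac12\big(K+\sqrt{K^2-4\alpha x}\big)\right]^{-1/2},\qquad\im q_1>0 .
\]
Write $\chi$ as half the integral over $[-1,1]$ and move the path to the upper unit semicircle $\mathcal C$:
\begin{equation}
\chi=\frac{i\pi}{2}\,\frac{q_1}{K-2\alpha q_1^2}+\frac12\int_{\mathcal C}\frac{dq}{E-i\omega\delta-x/q^2}.\label{contour}
\end{equation}
The right side is analytic at $\omega=0$, and is complex conjugated by $\omega\to-\omega$. Thus $R$ is jointly analytic in $(x,\alpha,\delta)$ for $0\le x<\varepsilon$, including at $\alpha=0$ and $\delta=0$. Up to $O(x^2)$, the two terms contribute to $R$
\[
1+\Big(\frac{5\alpha}2-\frac{15\delta^2}8\Big)x
\qquad\text{and}\qquad
\frac\delta\pi\int_{\mathcal C}\left[\frac1{E^2}+x\Big(\frac2{q^2E^3}-\frac{\delta^2}{E^4}\Big)\right]dq .
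\]
Integration by parts gives $\frac12\int_{\mathcal C}q^{-2}E^{-3}dq=6\alpha J-\varepsilon^{-3}$. Hence $\partial_xR(0)=S$, which proves (i). The term $5\alpha/2$ is the usual correction due to softening; see, e.g., Ref.~\cite{Lerner}.\done

\textit{Proof of (ii).} Cut the integral at $\lambda^2=2/(\delta^2+2\alpha)\le1$. By (a), the modes $q>\lambda$ give a decreasing contribution. By (b), it remains to treat $\delta^2=2\varepsilon$ with $\alpha\le1/4$. By (a) again, we may assume $x\le1/4$.

Put $b=\sqrt\alpha$. The Cauchy--Schl\"omilch substitutions $s=\pm bq-\omega/q$ give
\begin{equation}
\chi=\frac{\Phi_+-\Phi_-}{2b},\qquad
\Phi_\pm=\int_0^1\frac{\omega\pm bq^2}{\Delta}\,dq=\int_{-\infty}^{\beta_\pm}\frac{ds}{k_\pm-s^2},\label{Phi}
\end{equation}
where $\beta_\pm=\pm b-\omega$ and $k_\pm=K\mp2b\omega=c+\beta_\pm^2$. The pole in the lower half-plane is $\sqrt{k_\pm}$, and $\re\sqrt{k_\pm}>|\beta_\pm|$ because $\re c>0$. We may therefore rotate the path to $s=\beta_\pm-it$, $t\ge0$. With $m=\varepsilon+t^2-x$, $\ \gamma=\delta+2t$ and $a=4\alpha t^2$, the result is
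\[
\chi=\int_0^\infty\frac{2t\,dt}{(m-i\omega\gamma)^2+a},\qquad
R=\frac8\pi\int_0^\infty t\gamma\,\frac mN\,dt,
\]
where $N=(m^2+a)^2+2x\gamma^2(m^2-a)+x^2\gamma^4$. Differentiation gives
\[
-N^2\partial_x\frac mN=a^2-2am^2-3m^4+2\gamma^2m(m^2-a)+2x\gamma^2(m\gamma^2-m^2-a)+x^2\gamma^4 .
\]
In our range, $a\le t^2$, $\ m\ge\frac12+t^2\ge\sqrt2\,t$, $\ \gamma^2\ge2m+4\delta t$ and $\delta^2\ge3/2$. In particular $a\le m^2/2$. The last two terms are therefore non-negative, and the others sum to at least
\[
m^4-6t^2m^2+4\delta tm^3\ \ge\ m^4+(4\sqrt3-6)\,t^2m^2>0 .
\]
Hence $\partial_xR<0$.\done

\textit{Proof of (iii) for small $\alpha$.} Let $\delta\ge\delta_c$. Since $5\pi/8>1$, we have $\alpha\le\delta$ when $\alpha$ is small. We show that $R$ is strictly decreasing. By (a) and (ii), we may assume $x\le1$ and $\delta\le\sqrt2$.

Consider first small $\delta$ and $x$ near $1$. With $I_n=\int_0^1q^n\Delta^{-2}dq$, integrating $d(q^3/\Delta)/dq$ gives $\omega\,\partial_\omega\chi-\chi=-1/c+i\omega\delta I_4+2\alpha I_6$. Therefore
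\begin{equation}
\pi x\,\partial_xR=-\frac{\delta}{|c|^2}+\delta\re I_4+\frac{2\alpha}{\omega}\im I_6 .\label{edge}
\end{equation}
For $x\in[\frac12,1]$ and small $\delta$, the root $q_1$ is non-real and close to $\omega$, and $\Delta=(q-q_1)(q+q_1)(K-\alpha q_1^2-\alpha q^2)$. Thus $I_n=\int_0^1h_n(q)(q-q_1)^{-2}dq$, with $h_n$ analytic and uniformly bounded in a fixed neighbourhood of $[0,1]$. Expanding $h_n$ to first order about $q_1$ gives $I_n=O(|1-q_1|^{-1})=O(|c|^{-1})$. The right side of \eqref{edge} is then at most $-\delta|c|^{-2}(1-C|c|)$, with $C$ an absolute constant. Since $|c|\le1-x+2\delta$, there are $\kappa,\delta_0>0$ such that $\partial_xR<0$ for $1-\kappa\le x\le1$ and $\delta\le\delta_0$.

On $0\le x\le1-\kappa$, expanding \eqref{contour} in the parameters gives
\[
R=1+\frac{5\alpha}2x-\frac{2\delta}\pi\sum_{n\ge0}\frac{n+1}{2n-1}\,x^n+O(\alpha^2+\delta^2),
\]
uniformly together with two derivatives in $x$. After reducing $\delta_0$, we have $\partial_x^2R\le-4\delta/\pi+O(\delta^2)<0$. As $\partial_xR(0)=S\le0$, $R$ decreases strictly on this interval too.

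There remains the compact set $0\le x\le1$, $\ \delta_0\le\delta\le\sqrt2$. At $\alpha=0$ we have $\partial_xR<0$ on all of it, by Theorem~\ref{t1} for $x>0$ and by $S(0,\delta)<0$ for $x=0$. By continuity, this persists for small $\alpha$.\done

\textit{Proof of (iii) for $\alpha$ near $1$.} Set $\delta=\eta\sqrt\varepsilon$, $\ \omega=w\sqrt\varepsilon$ and $y=w^2$. We first show that, as $\varepsilon\to0$,
\begin{equation}
\sqrt\varepsilon\,R\ \to\ \Lambda(y)=\frac\eta\pi\int_1^\infty\frac{dp}{(p-y)^2+\eta^2y}=\frac{\varphi(w)}{\pi w},\qquad\varphi=\arg(1-w^2+i\eta w).\label{limit}
\end{equation}
The convergence holds with two derivatives in $y$, uniformly on compact sets of $y\ge0$, $\eta>0$. Indeed, by (b) and the analyticity of \eqref{contour}, the modes $q\le1/2$ contribute $O(\sqrt\varepsilon)$. For the others, the substitution $E=\varepsilon p$ gives
\[
\frac\eta\pi\int_1^{(1-\alpha/4)/\varepsilon}\frac{dp}{\alpha q\,[(p-y/q^2)^2+\eta^2y]} ,
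\]
where $1/2\le q\le1$ and $q\to1$ at fixed $p$. On compact sets, the integrand and its first two $y$-derivatives are uniformly $O(p^{-2})$, so dominated convergence applies.

We also need a bound at large $y$. Extending \eqref{R} to $q=\infty$ increases it. In \eqref{Phi}, this extension gives $\Phi_-=0$ and $|\Phi_+|=\pi|k_+|^{-1/2}$. Thus $R\le(b\omega)^{-1}|K-2b\omega|^{-1/2}$. Treating $\omega\le1/4$ and $\omega\ge1/4$ separately, we find
\begin{equation}
\sqrt\varepsilon\,R\le b^{-1}\max\big(\sqrt2/w,\ 8\,\varepsilon^{1/4}\eta^{-1/2}\big).\label{tail}
\end{equation}
The shape of the limit follows from
\[
\frac{d\varphi}{dw}-\eta=\frac{\eta\,y\,(3-\eta^2-y)}{(1-y)^2+\eta^2y}.
\]
For $\eta\ge\sqrt3$, this gives $\Lambda(y)<\Lambda(0)=\eta/\pi$ for all $y>0$. Moreover, $\Lambda'(0)<0$ if $\eta>\sqrt3$, and $\Lambda''(0)<0$ if $\eta=\sqrt3$. (The value $\sqrt3$ is the classical condition for a maximally flat delay~\cite{Thomson}.)

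Consider first $\delta_c\le\delta\le2\sqrt\varepsilon$. Suppose that $R(\varepsilon y)\ge R(0)$ with $y>0$, along a sequence on which $\varepsilon\to0$. By \eqref{tail}, $y$ stays bounded, so we may assume $y\to y_*$ and $\eta\to\eta_*\in[\sqrt3,2]$. If $y_*>0$, then $\Lambda(y_*)\ge\Lambda(0)$, which is false. If $y_*=0$, the mean value theorem gives a point of $(0,\varepsilon y)$ where $\partial_xR\ge0$. Since $\partial_xR(0)\le0$, it gives another where $\partial_x^2R\ge0$. In the limit $\Lambda'(0)\ge0$ and $\Lambda''(0)\ge0$, which is also false. Hence there is $\varepsilon_1>0$ such that, for $\varepsilon\le\varepsilon_1$, we have $\delta_c<2\sqrt\varepsilon$ and there is no BP for $\delta_c\le\delta\le2\sqrt\varepsilon$.

Now let $\delta>2\sqrt\varepsilon$ and $\alpha\ge1/2$. By (a) and (ii), we may assume $x\le1$ and $\delta\le\sqrt6$. Cut the integral at $\lambda^2=4/(\delta^2+4\alpha)<1$. For $q\ge\lambda$ we have $E/q^2\le\delta^2/4$, so the denominator in \eqref{R} is at least $E^2+x\delta^2/2$. These modes contribute to $R(x)-R(0)$ at most
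\begin{equation}
-\frac{\delta^3x}{4\pi}\int_\lambda^1\frac{dq}{E^2}.\label{drop}
\end{equation}
By (b), the modes $q\le\lambda$ form a model with parameters $\tilde\varepsilon=\delta^2/(\delta^2+4\alpha)$ and $\tilde\delta=2\sqrt{\tilde\varepsilon}$. If $\delta^2\le2\varepsilon_1$, then $\tilde\varepsilon\le\varepsilon_1$, so this model has no BP and neither does the full one. If $2\varepsilon_1\le\delta^2\le6$, then $\tilde\varepsilon$ stays in a compact subset of $(0,1)$. The modes $q\le\lambda$ then contribute at most $Cx$ to $R(x)-R(0)$, with $C$ independent of $\alpha$ and $\delta$. In this range the integral in \eqref{drop} diverges uniformly as $\alpha\to1$, because $\lambda$ stays away from $1$. So \eqref{drop} dominates for $\alpha$ close enough to $1$.\done

\textit{Proof of (iv).} For $\alpha<1/2$, the dispersion $\Omega=q\sqrt E$ is increasing. The integrand of \eqref{R} is $q^4/[(\Omega^2-x)^2+x\delta^2q^4]$. Replacing $x\delta^2q^4$ by $x\delta^2\Omega^4$ increases it. With $p=\Omega(q)$, this turns $R$ into $R[u]$, where
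\[
u=\frac{q^4}{\Omega^4\,d\Omega/dq}=\frac1{E^{3/2}(1-2\alpha q^2)}
\]
for $p\le\Omega(1)$ and $u=0$ beyond. The ratio of the old integrand to the new one lies between $E^2$ and $1$. As $x\to0$, it tends to $1$ uniformly on every interval $[q_0,1]$ with $q_0>0$, and hence on $(0,1]$. Thus $R[u](0^+)=R(0)$. Theorem~\ref{t2} gives $R\le R[u]\le\mathcal A[u]R(0)$, and $\mathcal A[u]$ is the value of $u$ at $q=1$.\done

These results explain the main example of Ref.~\cite{Reply}, its Fig.~1, where $v=0.5$, $a_4=0.007$, $D=0.012$ and $q_D=5.95$. There $\alpha\approx0.991$ and $\eta\approx1.53<\sqrt3$. The branch turns over at $q\approx4.2$ and falls back to $\Omega(q_D)\approx0.28$. For this $\eta$, the limit \eqref{limit} has a maximum at $w\approx0.72$. In the original units this is $\omega\approx0.20$, the BP frequency reported in Ref.~\cite{Reply}. Only the soft modes next to the cutoff contribute to \eqref{limit}, and they lie beyond the turning point, where Ref.~\cite{Reply} itself cautions against using the quartic form. Their peak does not need damping. The integral in \eqref{limit} shows that $\Lambda(y)/\Lambda(0)$ decreases with $\eta$, and as $\eta\to0$ the limit becomes the sharp edge $\theta(w-1)/w$.\\

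A second prediction of Refs.~\cite{BZ,Reply} is that the peak lies near the Ioffe--Regel frequency. Defined by $Dq^2=vq$, that frequency is $v^2/D$. For linear dispersion in three dimensions, Theorem~\ref{t1} leaves no peak to compare it with. Two dimensions are different, as the known proportionality between the excess VDOS and the sound attenuation~\cite{SRS,Flenner} suggests.

\begin{theorem}\label{t4}
In two dimensions with $a_4=0$, the reduced VDOS $g(\omega)/\omega$ has a BP for every $D>0$. As $\delta\to\infty$, the frequency of its global maximum satisfies $\omega_{BP}D/v^2\to1$, and its height relative to the Debye level is $\pi^{-1}\ln\delta+O(1)$.
\end{theorem}

\textit{Proof.} Let $z=\omega\delta$, $\ c=1-x-iz$ and $\psi=-\arg c\in(0,\pi)$. The reduced VDOS is proportional to
\[
R_2=\frac2\pi\im\int_0^1\frac{q\,dq}{Kq^2-x}=\frac{\pi-\psi+z\ln(|c|/x)}{\pi(1+z^2)} .
\]
At low frequency $R_2=1+(2\delta/\pi)\,\omega\ln(1/\omega)+O(\omega)$, which exceeds $1$, and $R_2\to0$ at infinity. This proves the first claim. Next, write
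\[
\pi R_2=\frac{2z}{1+z^2}\ln\delta+\rho,\qquad\rho=\frac{\pi-\psi+z\ln(|c|/z^2)}{1+z^2}.
\]
For $\delta\ge1$ we have $|c|\le1+z+z^2$, so $\rho$ is bounded above uniformly in $z$ and $\delta$. Also $\rho\ge0$ at $z=1$. The function $2z/(1+z^2)$ has its only maximum at $z=1$, and the remaining claims follow.\done

Two limitations remain. The constants $\alpha_0$ and $\alpha_1$ are not explicit, and between them we have only bracketed the threshold by parts (i) and (ii) of Theorem~\ref{t3}. Also, Theorems~\ref{t1} and~\ref{t2} assume that $K$ does not depend on the magnitude of the wave-vector. They do not exclude peaks caused by a different $q$-dependence of the damping, as in Ref.~\cite{Ding}.

In summary, a relaxational modulus can neither create nor amplify a boson peak in three dimensions. A peak generated by the modulus requires a violation of the bound \eqref{pick}. The quartic model \eqref{model} has a peak throughout the region $\delta<\delta_c(\alpha)$, but that peak requires the bending of the branch and is removed by strong damping. In two dimensions, Akhiezer damping produces a peak by itself, and for strong damping places it at the Ioffe--Regel frequency.

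\subsection*{Acknowledgments}
The model and the question treated here are due to the authors of Refs.~\cite{BZ,Comment,Reply}.

\end{document}
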